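# Twisted Sector Yukawa Couplings for Arbitrary Toroidal Orbifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The moduli dependence of the Yukawa couplings between twisted sectors is obtained in closed form for all symmetric toroidal orbifolds with $N=1$ supersymmetry, including those with non-Abelian point group. For the twisted generations of the standard embedding the absolute normalization is also found.

## 1. Introduction

In orbifold compactifications of the heterotic string [1], couplings of three twisted states are generated by world-sheet instantons [2] and can therefore be exponentially small [3]. They have been calculated for the $Z_N$ orbifolds [4]. Bailin, Love and Sabra [5] treated the $Z_M\times Z_N$ orbifolds on sums of two-dimensional root lattices, and Stieberger [6] obtained the $Z_M\times Z_N$ couplings with their normalization and $B$-field dependence. Extensions cover excited states, Wilson lines, non-factorizable lattices and higher order couplings [7]. All of these calculations diagonalize the twists simultaneously.

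Of the 469 toroidal geometries with $N=1$ supersymmetry, however, 331 have a non-Abelian point group [8]. Their spectra [9], selection rules [10] and moduli independent flavour symmetries [11] have been studied, but as far as we know there is no general formula for their couplings. Non-commuting twist fields were considered in [12], and the special case of permutation twists can be solved on a covering surface [13]. Cecotti and Vafa [14] stated the topological rule that one should count equivariant holomorphic maps, later developed in [15]. They also derived the Abelian normalization from ground state metrics, and posed the non-Abelian operator products as an open problem. The count has been carried out for quotients of a two-torus [16]. For open strings with non-commuting twists, the known classical solutions are not holomorphic and involve hypergeometric functions [17].

Here we shall evaluate the three-point couplings for an arbitrary space group. The instanton sum is the explicit theta series (2.9), whose weight is the number of twists without a fixed torus. The normalized coupling in the standard embedding is (3.6). We then derive the action of duality on non-commuting twist fields and work out the $T_7$ orbifolds, leaving the $\Delta(3N^2)$ orbifolds to the appendix. Throughout, the states carry no oscillators, the gauge embedding factors through the point group, and there is no discrete torsion.

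## 2. Yukawa couplings for arbitrary point group

Let the space group $S$ act on $V=\mathbb C^3$, with lattice $\Lambda$ and with a point group $P\subset SU(3)$ that fixes no non-zero vector. The lattice is arbitrary and $S$ may contain roto-translations. We put $\mathbb T=V/\Lambda$ and denote fixed sets by $V^g$, $\Lambda^g$ and $\mathbb T^g$. The background is the $P$-invariant two-form
$$E=B+iJ,\qquad J(x,y)=\frac{{\rm Im}\,x^\dagger y}{4\pi^2\alpha'},\tag{2.1}$$
and a holomorphic world sheet $X$ has weight $e^{-S_{cl}}=\exp(2\pi i\int X^*E)$.

Write $g=e^{2\pi i\theta}$, where the Hermitian matrix $\theta$ has its eigenvalues, the twists, in $[0,1)$. A twisted ground state is labelled by $g$ and a connected component $F$ of $\mathbb T^g$. If $f\in V$ lies over $F$, the associated space group elements are the rotations by $g$ about the points of $f+\Lambda$. Massless left-chiral multiplets arise in the sectors with
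$${\rm tr}\,\theta=1,\tag{2.2}$$
and $F$ is then a point or a two-torus.

Take three such states $(g_a,F_a)$ with $g_1g_2g_3=1$, and let $G$ be the group generated by the $g_a$. If $G$ fixes a complex direction, the coupling vanishes, because H-momentum conservation requires the twists in that direction to add up to one. We therefore assume
$$V^G=0.\tag{2.3}$$
The functional integral is a sum over triples $(s_1,s_2,s_3)$ of associated space group elements with $s_1s_2s_3=1$, taken up to simultaneous conjugation by $\Lambda$.

We first show that each triple has exactly one classical solution, and that it is holomorphic. Let $C$ be the compact $G$-cover of the sphere branched at the three insertion points. Two configurations with the same monodromies $s_a$ differ by a $G$-equivariant function $\xi:C\to V$. Such functions are the sections of a rank three holomorphic bundle $\mathcal E$ on the sphere, with local frame $(z-z_a)^{\theta_a}$ near $z_a$. Its degree is $-\sum_a{\rm tr}\,\theta_a=-3$. A holomorphic section is constant on $C$ and so vanishes by (2.3). The Riemann–Roch theorem, used as in [18], gives $h^0-h^1=3+\deg\mathcal E=0$. Hence
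$$H^0(\mathcal E)=H^1(\mathcal E)=0,\tag{2.4}$$
and $\bar\partial$ is invertible on equivariant functions.

Starting from any smooth configuration $X_0$, we can now solve $\bar\partial\xi=\bar\partial X_0$, and $X=X_0-\xi$ is holomorphic. Any other classical solution differs from $X$ by an equivariant harmonic function on $C$, which again vanishes.

The action can be found without constructing $X$. By Stokes' theorem $\int X^*E$ is the same for all configurations with the given monodromies. We may therefore let $X(z_a)$ be any fixed point $p_a$ of $s_a$. Cut the sphere from $z_2$ to $z_1$ and from $z_2$ to $z_3$. The result is a quadrilateral whose corners map, in counter-clockwise order, to
$$p_1,\quad p_2,\quad p_3,\quad s_1p_2=s_3^{-1}p_2 .$$
Its sides are identified in pairs by $s_1$ and $s_3$. Since $E$ is invariant, straightening a pair of identified sides does not change the integral. For straight sides the integral is half the value of $E$ on the two diagonals:
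$$\int X^*E=\tfrac12E(p_3-p_1,u),\qquad u=(1-g_1)(p_1-p_2)=(1-g_3^{-1})(p_3-p_2).\tag{2.5}$$

The vector $u=s_1p_2-p_2$ lies in $V_1\cap V_3$, where $V_a=(1-g_a)V$. Invariance gives $E(V^{g_a},V_a)=0$, so we may invert $1-g_a$ on $V_a$ to obtain
$$\int X^*E=\tfrac12E(Mu,u),\qquad M=\frac1{1-g_3^{-1}}-\frac1{1-g_1}=-\frac i2\big(\cot\pi\theta_1+\cot\pi\theta_3\big).\tag{2.6}$$
In particular,
$${\rm Re}\,S_{cl}=\frac1{8\pi\alpha'}\,u^\dagger\big(\cot\pi\theta_1+\cot\pi\theta_3\big)u,\tag{2.7}$$
where the two matrices need not commute. The form in (2.6) is a version of the one used by Wall and Meyer in the theory of the signature [19].

For commuting twists and $\alpha'=\frac12$, (2.7) reduces to the general expression for the action in [5]. (For twists $\frac23,\frac16,\frac16$ both expressions give the leading exponent $2R^2/4\pi\sqrt3$, which is twice the value tabulated there.)

It remains to enumerate the triples. We use conjugation by $\Lambda$ to make $s_2$ the rotation about $f_2$. The maps $s_1s_2$ and $s_3^{-1}$ have the same linear part, so they are equal precisely when they agree at $f_2$. The triples are therefore labelled by the vectors $u$ in
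$$U=(1-g_1)(f_1-f_2+\Lambda)\ \cap\ (1-g_3^{-1})(f_3-f_2+\Lambda).\tag{2.8}$$
The residual conjugations, by $\Lambda^{g_2}$, shift $u$ by $(1-g_1)\Lambda^{g_2}$. The instanton sum is thus
$$\boxed{\ \Theta_{F_1F_2F_3}=\sum_{u\in U/(1-g_1)\Lambda^{g_2}}e^{\,i\pi E(Mu,u)}\ }\tag{2.9}$$
Subtracting the two cosets in (2.8), and writing $l_a=(1-g_a)f_a$, we see that the sum is non-empty if and only if
$$l_1+g_1l_2+g_1g_2l_3\in(1-g_1)\Lambda+(1-g_3)\Lambda .\tag{2.10}$$

The exponent in (2.9) is a quadratic form on
$$H=(V_1\cap V_3)/(1-g_1)V^{g_2}.\tag{2.11}$$
The existence of the holomorphic solution did not use the lattice, so (2.7) is proportional to an area for every $u\in V_1\cap V_3$. This area vanishes only if $X$ is constant, that is, if the $s_a$ have a common fixed point, which means $u\in(1-g_1)V^{g_2}$. So (2.7) is positive definite on $H$, and the series converges.

By (2.3) we have $V_1+V_3=V$, and $1-g_1$ is injective on $V^{g_2}$. Hence
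$$\dim_{\mathbb C}H=\sum_a\dim_{\mathbb C}V_a-6=r,\tag{2.12}$$
where $r$ is the number of the $g_a$ that have isolated fixed points.

Three consequences follow. First, the unsuppressed term of $\Theta$ is the number of points in $F_1\cap F_2\cap F_3$. Second, if all three states live on fixed tori, this term is the whole of $\Theta$, whatever the lattice. Third, along any ray $E=T\omega_0$ with $\omega_0$ an invariant Kähler form rational on $\Lambda$, $\Theta$ is the theta series of a positive rational form in $2r$ variables. It is therefore a modular form of weight $r$ for a congruence subgroup [20].

## 3. Normalization

Let $v$ denote volume in units of $\pi\alpha'$ per complex dimension, with $v=1$ for a point. The fluctuation $\xi$ does not feel the translational parts of the $s_a$, and by (2.4) it has no zero mode. Its determinant therefore depends only on the conjugacy class of $(g_1,g_2,g_3)$ in $U(3)$. The two-point function of a twist field contains the zero mode volume $v(F)$, and the vacuum amplitude contains $v(\mathbb T)$. For bosonic twist fields of unit norm it follows that
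$$\langle\sigma_{g_1,F_1}\sigma_{g_2,F_2}\sigma_{g_3,F_3}\rangle=\kappa(g_1,g_2,g_3)\left[\frac{v(\mathbb T)}{v(F_1)v(F_2)v(F_3)}\right]^{1/2}\Theta_{F_1F_2F_3},\tag{3.1}$$
where $\kappa$ is independent of the lattice, the fixed points and the moduli. The fermionic and gauge correlators only multiply $\kappa$ by further constants. Thus (3.1) gives the full moduli dependence for any gauge embedding of $P$.

We need one result from the Abelian theory ([6], eqs. (3.6) and (3.7), where $\alpha'=2$; see also [4,14]). Suppose the $g_a$ are diagonal and their twists add up to one in each plane. Then $\kappa$ is a product of one factor per plane, and
$$\kappa=\prod_a\gamma(g_a)^{-1/2},\qquad \gamma(g)=\prod_{\theta_j\ne0}\frac{\Gamma(\theta_j)}{\Gamma(1-\theta_j)},\tag{3.2}$$
where $\theta_j$ runs over the twists of $g$. Note that $\gamma(g)=1$ if $g$ has a fixed torus.

Now take the standard embedding, and consider the $E_6$ generations that accompany the twisted $(1,1)$ moduli. Up to a universal factor, their Yukawa coupling is the three-point coefficient of the corresponding chiral fields of the internal $(2,2)$ theory [21]. It has the form (3.1) with a new constant $\hat\kappa$ that includes the fermions. We determine $\hat\kappa$ by means of the topological twist [22], following the approach of [14].

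In the twisted theory the fermions take values in the same bundles as $\xi$ and $\bar\partial\xi$. The bosons give $\det(\bar\partial^\dagger\bar\partial)^{-1}$ and the fermions give $|\det\bar\partial|^2$. By (2.4) there are no zero modes, so these factors cancel and the topological amplitude is exactly $\Theta$.

This amplitude is independent of the world-sheet metric. We may therefore stretch the sphere so that each branch point lies at the tip of a long cap. The cap prepares the Ramond ground state $|g,F\rangle$ corresponding to the chiral field [22], and we use it to fix the phase of that field.

The essential point is that a cap involves only one group element. Its norm is the Gaussian integral on the cap glued to its conjugate. This has only constant classical solutions, and its zero modes lie along $F$. Hence
$$\langle g,F|g,F\rangle=\nu(g)\,v(F),\tag{3.3}$$
where $\nu(g)$ depends only on the twists of $g$.

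The untwisted cap prepares the Ramond image of the identity, with squared norm $\nu(1)v(\mathbb T)$. The coefficient for fields of unit norm is the topological amplitude multiplied by the norm of this state and divided by the norms of the other three [14,22]. Thus
$$\hat\kappa(g_1,g_2,g_3)=\left[\frac{\nu(1)}{\nu(g_1)\nu(g_2)\nu(g_3)}\right]^{1/2}.\tag{3.4}$$

To find $\nu(g)$, take the three diagonal matrices whose twists are the three cyclic permutations of those of $g$. By (2.2) their twists add up to one in each plane. They need not preserve a common lattice, since $\kappa$, $\hat\kappa$ and $\nu$ are defined by Gaussian integrals on $V$ alone. For this commuting triple the fermionic twist fields are exponentials with unit coefficient, so $\hat\kappa=\kappa=\gamma(g)^{-3/2}$. Comparison with (3.4) gives $\nu(g)=\nu(1)^{1/3}\gamma(g)$. Substituting back, we find
$$\hat\kappa(g_1,g_2,g_3)=\prod_a\gamma(g_a)^{-1/2}\tag{3.5}$$
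for every triple, commuting or not. The appendix checks this independently for a family of non-commuting triples, and shows that the same statement is false for the bosonic constant $\kappa$.

The group $P$ permutes the caps without phases. A physical state is therefore the normalized sum over an orbit $O_a$ of pairs $(g_a,F_a)$. If $P_a$ is the stabilizer of one such pair, then $|O_a|=|P|/|P_a|$, and the physical coupling is
$$\boxed{\ Y=\left(\frac{n_0}{n_1n_2n_3}\right)^{1/2}W,\qquad W=\frac1{|P|}\sum\Theta_{F_1F_2F_3}\ }\tag{3.6}$$
with
$$n_0=\frac{v(\mathbb T)}{|P|},\qquad n_a=\frac{\gamma(g_a)\,v(F_a)}{|P_a|}.\tag{3.7}$$
The sum runs over all $(g_a,F_a)\in O_a$ with $g_1g_2g_3=1$ and $V^G=0$.

At $B=0$ every term is positive. The space group selection rule, together with (2.3), is therefore sufficient as well as necessary for $Y$ to be a non-zero function of the moduli.

## 4. Duality

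In this section $S=\Lambda\rtimes P$, and $\omega_0$ is an invariant Kähler form that is integral and unimodular on $\Lambda$. Write
$$E(x,y)=\omega_0(\mathcal Tx,y),\qquad \mathcal T=\mathcal T_1+i\mathcal T_2,$$
where $\mathcal T_1,\mathcal T_2$ are real $6\times6$ matrices commuting with $P$. We derive the effect of $\mathcal T\to-\mathcal T^{-1}$, extending the Abelian results of [6,23].

Let $D_a$ be the group of components of $\mathbb T^{g_a}$. On $D=D_1\times D_2\times D_3$ define
$$\beta(F,F')=\sum_a\omega_0(l_a,f'_a)\pmod 1 .\tag{4.1}$$
This pairing is symmetric, because $\omega_0(l_a,f_a')-\omega_0(l_a',f_a)=\omega_0(l_a,l_a')$ is an integer. It is non-degenerate, because $\omega_0$ identifies $\mathbb T^{g_a}$ with the character group of $\Lambda/(1-g_a)\Lambda$, while $F_a\mapsto l_a$ identifies $D_a$ with the torsion subgroup of this quotient.

The triples for all choices of $F$, modulo $\Lambda$, form a group $\mathcal H$ under addition of the translational parts. The map $u:\mathcal H\to H$ has kernel $\mathbb T^G$, and we call its image $L$. Let $I$ be the image of $\mathbb T^G$ in $D$. Condition (2.10) says that $\omega_0(l_1+l_2+l_3,p)$ is an integer for all $p\in\mathbb T^G$. Hence the image of $\mathcal H$ in $D$ is $I^\perp$.

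Let $L_0\subset L$ come from the triples with $F=0$. Then
$$|L/L_0|=|I^\perp/I|=|D|/|I|^2 .\tag{4.2}$$
Each non-zero $\Theta_F$ is $|\mathbb T^G|/|I|$ times a sum over one coset of $L_0$.

By (2.6), the form $\langle u,u'\rangle=\omega_0(Mu,u')$ is symmetric and positive definite on $H$. For two triples in $\mathcal H$, equation (2.5) gives
$$\langle u,u'\rangle=\omega_0(p_3-p_1,u')=\omega_0(g_1^{-1}l_1,p_1')+\omega_0(l_3,p_3')-\omega_0(g_1^{-1}l_1+l_3,p_2'),$$
where now $l_a=(1-g_a)p_a$. The relation $s_1s_2s_3=1$ reads $g_1^{-1}l_1+l_3=-l_2+(1-g_2)l_3$. Also $\omega_0((1-g_a)\Lambda,p_a')\subset\mathbb Z$. Therefore
$$\langle u,u'\rangle\equiv\beta(F,F')\pmod1 .\tag{4.3}$$
In particular, $L$ is contained in the dual of $L_0$.

Conversely, suppose that $u'\in V_1\cap V_3$ pairs integrally with $L_0$. The elements of $L_0$ have $p_2=0$ and $(p_1,p_3)=(\lambda_1,\lambda_3)$ in the kernel of the map
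$$A:\Lambda^2\to\Lambda,\qquad A\lambda=(1-g_1)\lambda_1-(1-g_3^{-1})\lambda_3 .$$
This kernel is a direct summand of $\Lambda^2$, and $\omega_0(\lambda_3-\lambda_1,u')$ is integral on it. So there is a $c\in V$ for which $\omega_0(\lambda_3-\lambda_1,u')+\omega_0(A\lambda,g_1c)$ is integral on all of $\Lambda^2$. Using unimodularity and $g_3g_1=g_2^{-1}$, the coefficients of $\lambda_1$ and $\lambda_3$ give
$$u'+(1-g_1)c\in\Lambda,\qquad (1-g_2)c\in\Lambda .$$
These are the conditions for the triple with $p_2=c$ and $u=u'$ to lie in $S$. Hence $L$ is exactly the dual of $L_0$.

We can now apply Poisson summation. For an invariant subspace $Z$, put $\delta(Z)=\det_{\mathbb R}(-i\mathcal T|_Z)^{1/2}$. Equation (2.11) gives $\delta(H)=\delta(V)/\prod_a\delta(V^{g_a})$. The covolume of $L_0$ is $|D|^{1/2}/|I|$ by (4.2), and each point of $L$ comes from $|\mathbb T^G|$ triples. With (4.3) we obtain
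$$\Theta_F(-\mathcal T^{-1})=\frac{\delta(V)}{\prod_a\delta(V^{g_a})}\,\frac1{\sqrt{|D|}}\sum_{F'\in D}e^{2\pi i\beta(F,F')}\,\Theta_{F'}(\mathcal T).\tag{4.4}$$
If $F\notin I^\perp$, both sides vanish, the right side because $\Theta_{F'}$ is unchanged when $F'$ is shifted by $I$.

Under the same transformation, $v(\mathbb T)$ is divided by $|\delta(V)|^2$ and $v(F_a)$ by $|\delta(V^{g_a})|^2$. The volumes in (3.1) thus cancel the modulus of the first factor in (4.4). Up to an overall phase, the normalized couplings are invariant if each twist field is transformed by a phase times the unitary matrix
$$|D_a|^{-1/2}\,e^{2\pi i\,\omega_0(l_a,f_a')}.$$
These matrices are compatible with the action of $P$, so they also act on the physical states.

## 5. The $T_7$ orbifolds

As an example we take the group $T_7=Z_7\rtimes Z_3$, whose selection rules were discussed in [10]. Let $\zeta=e^{2\pi i/7}$, and let $b$ be the automorphism $\zeta\mapsto\zeta^2$ of $\mathbb Q(\zeta)$. Embed this field in $V$ by $x\mapsto(x,bx,b^2x)$. Then $x^\dagger y={\rm Tr}(\bar xy)$, where ${\rm Tr}=1+b+b^2$, and
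$$\alpha={\rm Tr}\,\zeta=\tfrac12(-1+\sqrt{-7}).$$

The point group is generated by the cyclic permutation $b$ and by multiplication by $\zeta$, which we call $a$ and which has twists $(1,2,4)/7$. We use the three invariant lattices
$$\Lambda_k=(1-\zeta)^k\,\mathbb Z[\zeta],\qquad k=0,1,2 .$$
Up to scale, $\Lambda_0$ and $\Lambda_1$ are the weight and root lattices of $SU(7)$. There is a single Kähler modulus $T$, with $t={\rm Im}\,T$ and $q=e^{2\pi iT}$, defined by
$$E=T\omega_0,\qquad \omega_0(x,y)=\frac{2c_k}{\sqrt7}\,{\rm Im\,Tr}(\bar xy),\qquad (c_0,c_1,c_2)=(1,1,\tfrac17).\tag{5.1}$$
The volumes of $\mathbb T$ with respect to $\omega_0$ are $7$, $49$ and $1$.

The fixed points of $a$ form the group $\Lambda_{k-1}/\Lambda_k\cong Z_7$, on which $b$ acts as multiplication by $2^{k-1}$. They give seven states $\phi_\mu$.

The element $b$ has a single fixed torus. Indeed, the torsion of $\Lambda_k/(1-b)\Lambda_k$ is annihilated by 3, while $\Lambda_k$ has index prime to 3 in $\mathbb Z[\zeta]$, whose basis $\zeta,\dots,\zeta^6$ is permuted freely by $b$. The lattice of this torus is $\mathbb Z[\alpha]$ for $k=0$ and $\sqrt{-7}\,\mathbb Z[\alpha]$ for $k=1,2$, with $\omega_0$-areas $3$, $21$ and $3$. The classes of $b$ and $b^2$ thus give one state each, $\chi$ and $\chi'$. The resulting norms (3.7) are in table 1.

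The point group rule allows $\phi\phi\phi$, $\chi\chi\chi$, $\chi'\chi'\chi'$ and $\chi\phi\chi'$. The first involves only commuting twists. By (3.6) it is $1/\sqrt3$ times the sum of two known $Z_7$ couplings [4]: that of $(a,a^2,a^4)$ at $(f_1,bf_2,b^2f_3)$ and that of $(a,a^4,a^2)$ at $(f_1,b^2f_2,bf_3)$.

For $\chi\chi\chi$ there are 49 point group triples. The seven with $g_1=g_2$ violate (2.3), and the other 42 generate $P$. Since $r=0$, each of these contributes $|\mathbb T^P|$, which is 7 for $k=1$ and 1 otherwise. Hence $W=2|\mathbb T^P|$. The same holds for $\chi'\chi'\chi'$.

For $\chi\phi_\mu\chi'$ the 21 point group triples form one orbit, so $W=\Theta$ for the triple $(b,a,(ba)^{-1})$. Here $r=1$. The spaces $V_1$ and $V_3$ are given by ${\rm Tr}\,u=0$ and ${\rm Tr}(\zeta^2u)=0$, and their intersection is spanned by $u_0=\zeta-\zeta^4$.

Because $b$ and $ba$ each have one fixed torus, $U$ consists of all $u\in V_1\cap V_3$ with $u\equiv(b-1)f_2$ modulo $\Lambda_k$. Now $u_0$ generates the ideal $(1-\zeta)$, and $\sqrt{-7}$ generates its cube. For all three lattices it follows that $u=xu_0$ with $x\in\mathbb Z[\alpha]$. The congruence then has three different effects:

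- For $k=0$ it forces $f_2\equiv0$, which we label $\mu=0$.
- For $k=1$ it imposes no condition.
- For $k=2$, with $f_2=\mu u_0$, it requires $x\equiv\mu$ modulo $\sqrt{-7}$.

For an element $g$ of order three, $\cot\pi\theta=(g-g^{-1})/3i$ on $(1-g)V$. Direct multiplication gives
$$u_0^\dagger b\,u_0=2\alpha-\bar\alpha-3,\qquad u_0^\dagger ba\,u_0=2\bar\alpha-\alpha-3 .$$
Each cotangent in (2.7) therefore contributes $\sqrt7\,|x|^2$, and $\frac12\omega_0(Mu,u)=c_k|x|^2$. All the couplings can then be expressed through
$$\vartheta_\mu(T)=\sum_{x\in\mathbb Z[\alpha],\ x\equiv\mu\ ({\rm mod}\sqrt{-7})}q^{|x|^2/7},\tag{5.2}$$
and they are given in table 2. The leading terms are
$$\vartheta_0=1+2q+\dots,\quad\vartheta_{\pm1}=q^{1/7}+\dots,\quad\vartheta_{\pm3}=2q^{2/7}+\dots,\quad\vartheta_{\pm2}=3q^{4/7}+\dots\tag{5.3}$$
With the same point group, $\Lambda_0$ allows one of the seven couplings, $\Lambda_1$ gives seven equal couplings, and $\Lambda_2$ gives a hierarchy with four levels.

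The results can be checked in two ways. The lattices $\Lambda_0$ and $\Lambda_1$ are dual to each other, and their couplings in table 2 are exchanged, up to a phase, by $T\to-1/7T$ and a $Z_7$ Fourier transform. In particular they have the same $\chi\chi\chi$ coupling, although their values of $W$ differ by a factor of 7.

Second, take $k=1$ at the rational point $T=\frac12+\frac i{2\sqrt7}$, where the coupling should be algebraic. The Chowla–Selberg formula and an identity of Ramanujan [24] read
$$4\pi\sqrt7\,t\,|\eta(T)|^4=\gamma(a),\qquad \vartheta_0^3=\eta(T)^3\eta(7T)^3\Big(y+13+\frac{49}y\Big),\qquad y=\frac{\eta(T)^4}{\eta(7T)^4}.$$
At this point $y=-7$, so $|\vartheta_0|^2=|\eta(T)|^4/\sqrt7$. The Gamma functions cancel, leaving $|Y_{\chi\phi\chi'}|=1/\sqrt{21}$.

## 6. Conclusions

For every symmetric toroidal orbifold with $N=1$ supersymmetry, the moduli dependence of the Yukawa couplings of three twisted ground states is given by (2.9) and (3.1). The lattice may be non-factorizable, the space group may contain roto-translations, and the twists need not commute. The quadratic forms of [5] are the special case of (2.7) in which the cotangents are diagonal.

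For the twisted $(1,1)$ generations of the standard embedding, (3.6) gives the physical coupling with no undetermined constant, and so answers the question of [14] for these fields. For other states and embeddings there remains a moduli independent coefficient for each orbit of point group triples, which we have not calculated. Wilson lines and oscillator excitations have not been included.

## Tables

**Table 1.** The norms (3.7) for the $T_7$ orbifolds, with $\gamma_7=\gamma(a)=\dfrac{\Gamma(\frac17)\Gamma(\frac27)\Gamma(\frac47)}{\Gamma(\frac37)\Gamma(\frac57)\Gamma(\frac67)}$.

| Lattice | $n_0$ | $n_\phi$ | $n_\chi=n_{\chi'}$ |
|---|---|---|---|
| $\Lambda_0$ | $(4\pi t)^3/3$ | $\gamma_7/7$ | $4\pi t$ |
| $\Lambda_1$ | $7(4\pi t)^3/3$ | $\gamma_7/7$ | $28\pi t$ |
| $\Lambda_2$ | $(4\pi t)^3/21$ | $\gamma_7/7$ | $4\pi t$ |

**Table 2.** Physical couplings of the $T_7$ orbifolds that involve non-commuting twists, with $\mathcal N=(4\pi t/3\gamma_7)^{1/2}$.

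| Lattice | $\chi\chi\chi$ and $\chi'\chi'\chi'$ | $\chi\phi_\mu\chi'$ |
|---|---|---|
| $\Lambda_0$ | $2/\sqrt3$ | $\sqrt7\,\mathcal N\,\delta_{\mu0}\,\vartheta_0$ |
| $\Lambda_1$ | $2/\sqrt3$ | $\mathcal N\,\vartheta_0$ |
| $\Lambda_2$ | $2/\sqrt{21}$ | $\mathcal N\,\vartheta_\mu$ |

## Appendix

**The $\Delta(3N^2)$ orbifolds.** Take the $Z_N\times Z_N$ orbifolds of [5], for $N=2,3,4,6$, with three equal two-tori, each having $v=4\pi t$. Adjoin the cyclic permutation $b$ to the diagonal point group $\mathcal A$. Every element of $b\mathcal A$ equals $hbh^{-1}$ for some diagonal lattice automorphism $h$, and so has a single fixed torus, with $v=12\pi t$.

*Couplings with one diagonal twist.* After conjugation by $h$, the triple is $(b,d,(bd)^{-1})$ with $d\in\mathcal A$. If $d$ has a fixed torus, then $r=0$ and $\Theta$ counts intersection points.

Otherwise, let $d$ have twists $\theta_1,\theta_2,\theta_3$, and place the three fields at $z=0,1,\infty$. On the cover $z=w^3$ the three components of $X$ join into one map to a single two-torus, with twists $\theta_j$ at the cube roots of unity. So $\Theta$ is the instanton sum for one plane, the three fixed points being the components of $f_2$. Equations (3.1) and (3.5) predict the coefficient
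$$\frac13\left(\frac{4\pi t}{\gamma(d)}\right)^{1/2}\Theta,\tag{A.1}$$
which is one third of the coefficient for one plane.

This can be verified directly by the covering method of [13]. Put $s=\sum_j\theta_j^2$. The three insertions on the cover are a distance $\sqrt3$ apart, and $|dz/dw|=3$ at each of them. The bosonic twist fields have total dimension $1-s$, so they contribute $(3\sqrt3)^{-(1-s)}$ times the coefficient for one plane.

For the fermions, take the states at $w=0,\infty$ in the Ramond sector, each with charge $-\frac12$. The other insertions are exponentials of charge $\theta_j$ and dimension $\theta_j^2$, and they contribute
$$3^{-s}\prod_{j<k}3^{\theta_j\theta_k}=3^{(1-3s)/2}.$$
The product of the bosonic and fermionic factors is $\frac13$ for all twists, in agreement with (A.1). The bosonic factor alone gives
$$\kappa\big(b,d,(bd)^{-1}\big)=3^{(3s-1)/2}\,\gamma(d)^{-1/2},\tag{A.2}$$
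which agrees with (3.2) only when $s=\frac13$, that is, when $d$ commutes with $b$.

*Couplings with no diagonal twist.* The coset $b\mathcal A$ splits into $m=\gcd(3,N)$ conjugacy classes, labelled by $\mathcal A/(1-b)\mathcal A\cong Z_m$. They give states $\chi_i$ with $n_\chi=4\pi t/m$, and $n_0=(4\pi t)^3/3N^2$.

The coupling $\chi_i\chi_j\chi_k$ requires $i+j+k\equiv0$ modulo $m$. The element $d=g_1^{-1}g_2$ runs over the coset $j-i$, and (2.3) excludes only $d=1$. Here $r=0$, so $\Theta$ is the number $e(d)$ of points on the fixed torus of $g_1$ that are fixed by $d$. This is $4,3,2,1$ for $d$ of order $2,3,4,6$. Each class has $N^2/m$ elements, so (3.6) becomes
$$Y=\left(\frac{m^3}{3N^2}\right)^{1/2}\frac1{3m}\sum_{d\ne1}e(d).$$
The values, which also hold for the coset $b^2\mathcal A$, are as follows.

| Point group | $\chi_i\chi_i\chi_i$ | $\chi_0\chi_1\chi_2$ |
|---|---|---|
| $\Delta(12)=A_4$ | $2/\sqrt3$ | not present |
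| $\Delta(27)$ | $2/3$ | $1$ |
| $\Delta(48)$ | $\sqrt3$ | not present |
| $\Delta(108)$ | $4/3$ | $1$ |
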